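\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HF}{H\mathbb{F}_p}
\newcommand{\smsh}{\wedge}
\newcommand{\rr}{\overline{\rho}}
\newcommand{\Ghat}{\widehat{G}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Fixed-point degrees in the $G$-equivariant stable stems}
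\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We study which integers occur as the degree on
$G$-fixed points of a stable equivariant map between two given representation
spheres. At a prime $p$, the $K$-theory of the cyclic quotients of $G$ bounds
the $p$-adic valuation of this degree from below. We prove that the bound is
attained up to an error that is sublinear in the dimension. The error is
bounded if and only if the largest $p$-group quotient of $G$ is abelian. In
particular, for every finite abelian group we determine the $RO(G)$-graded
stable stems modulo nilpotent elements, up to an index that is bounded
independently of the degree.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $RO(G)$-graded stable homotopy groups $\pi^G_\star$ of the equivariant
sphere differ from the classical stable stems in one basic respect. When $G$ is
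non-trivial, they contain non-nilpotent elements in infinitely many degrees. A
homogeneous element is nilpotent exactly when it is torsion \cite{Iriye82}, and
modulo torsion it is determined by its degrees on the fixed points of the
subgroups of $G$. So the first structural problem about $\pi^G_\star$ is to
decide which degrees occur.

For $G=C_2$, this is a problem of Bredon \cite{Bredon} that was solved by
Landweber \cite{Landweber}. The smallest positive fixed-point degree of a stable
map $S^{k\sigma}\to S^0$ is $2^{k/2+O(1)}$, with an explicit periodic error
term. This fact governs coweight $0$ in the computations of Guillou and Isaksen
\cite{GI20, GI}, and it locates the Mahowald invariants of the powers of $2$.
Guillou and Isaksen ask about larger groups. They single out $C_2\times C_2$
and $C_2\times C_2\times C_2$, for which the Hopf maps $\nu$ and $\sigma$ are
not nilpotent. Balderrama, Hou, and Zhang \cite{BHZ} pose the degree problem for
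all finite groups. They solve it for sums of faithful characters of cyclic
$p$-groups, and they point out that the general case is tied up with higher
chromatic heights.

The goal of this article is to solve the degree problem for all finite groups,
up to an error that is bounded for abelian groups and sublinear in general.

Fix a finite group $G$ and a prime $p$. Let $V$ and $W$ be real representations
without trivial summands. Geometric fixed points give a homomorphism
\[
\Phi^G\colon \pi^G_{V-W}=[S^V,S^W]^G\longrightarrow \Z .
\]
Its image is non-zero. We write $e(V-W)$ for the $p$-adic valuation of a
generator of the image.

Suppose that $K$ is a normal subgroup such that $G/K$ is a cyclic $p$-group,
generated by $g$. Define
\begin{equation}\label{eq:ell}
\ell_K(V)=\tfrac12\,\nu_p\det\bigl(1-g\mid V^K\bigr)
=\tfrac12\sum_{\psi}\frac{1}{\varphi(|\psi|)} .
\end{equation}
The sum runs over the irreducible summands $\psi$ of $V^K\otimes\C$, the number
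$|\psi|$ is the order of the character $\psi$, and $\varphi$ is Euler's
function. Set
\[
\ell(V-W)=\max_K\ \bigl(\ell_K(V)-\ell_K(W)\bigr).
\]
The choice $K=G$ is allowed, so $\ell(V-W)\geq 0$. Finally, let $G_p$ be the
largest quotient of $G$ that is a $p$-group.

\begin{thm}\label{thm:degree}
Let $G$ be a finite group, and let $V$ and $W$ range over the representations
without trivial summands.
\begin{enumerate}
\item We have $e(V-W)\geq \ell(V-W)$.
\item We have $e(V-W)\leq \ell(V-W)+o(\dim V)$, uniformly in $W$.
\item The difference $e(V-W)-\ell(V-W)$ is bounded if and only if $G_p$ is
abelian.
\end{enumerate}
\end{thm}

Part (1) is a classical $K$-theory argument. The content of the theorem is the
existence of equivariant maps that nearly attain this bound.

For example, let $G$ be $(C_2)^n$, and let $\rr$ be the sum of its $2^n-1$ sign
representations. Multiplying together Landweber's maps, one for each sign
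representation, produces a map $S^{N\rr}\to S^0$ whose fixed-point degree has
valuation about $(2^n-1)N/2$. For $n=2$ and $n=3$, the $N$th powers of $\nu$
and $\sigma$ have valuation $N$. Theorem~\ref{thm:degree} shows that the true
minimum is $N/2+O(1)$ for every $n$.

We deduce the upper bounds from a sharper statement about the Euler classes
$a_V\colon S^0\to S^V$. For general $G$, let $\rr$ be the reduced regular
representation, and let $a$ be its Euler class.

\begin{thm}\label{thm:euler}
For each finite group $G$, there is a function $c(m)=o(m)$ with the following
property. If $V$ and $W$ have no trivial summands and $n$ is an integer with
$n\geq \ell(V-W)$, then
\[
a_V \quad\text{divides}\quad p^n\cdot a_W\cdot a^{c(\dim V)}
\]
in the $p$-localization of $\pi^G_\star$. If $G_p$ is abelian, then $c$ can be
taken to be constant.
\end{thm}

The case $n=0$ concerns the stable form of the Borsuk--Ulam problem. An
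equivariant map $S(V)\to S(W)$ between unit spheres forces $a_V$ to divide
$a_W$, and this in turn forces $\ell(V-W)=0$. For an abelian $p$-group,
Theorem~\ref{thm:euler} says that the $K$-theory condition is also sufficient
for the divisibility, once a fixed representation is added to $W$.

Only $K$-theory appears in the statements, but every chromatic height appears in
the proof. For an abelian $p$-group, everything reduces to one family of
divisibilities for each character $\chi$. A quotient of $G$ of rank $j$
contributes an obstruction to the $N$th member of this family. The obstruction
has Adams filtration about $N$, and it lies about $N|v_j|$ degrees above the
bottom cell. After smashing with a suitable finite $G$-complex, the relevant
Adams spectral sequence has a vanishing line of slope exactly $1/|v_j|$. The
two slopes agree for every $j$, and this is why the error is bounded.

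\subsection{Related work}

Iriye \cite{Iriye89} proved the analogue of Landweber's theorem for $C_p$.
Belmont, Xu, and Zhang \cite{BXZ} gave a presentation of $\pi^{C_2}_\star$
modulo nilpotents, and Greenlees and Quigley \cite{GQ} computed the ranks of the
groups $\pi^G_\star$. The closest earlier result is \cite{BHZ}. It gives exact
answers for cyclic $p$-groups by means of an equivariant Adams conjecture. Our
answers are not exact, but they apply to all groups and all representations.

The $K$-theory obstruction goes back to Atiyah and Tall \cite{AT}. Stolz
\cite{Stolz} and Meyer \cite{Meyer} constructed nearly optimal equivariant maps
of spheres for $C_4$ and $C_{p^2}$. The plan of playing the Adams filtration of
an Euler class against a vanishing line is the one that Stolz used, at height
one. Bartsch \cite{Bartsch} studied Borsuk--Ulam inequalities for general
groups.

Several of our tools are borrowed. The argument that vanishing lines propagate
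through thick subcategories is due to Hopkins, Palmieri, and Smith \cite{HPS}.
The idea of applying Jeff Smith's idempotents to equivariant lens spaces is due
to Kuhn and Lloyd \cite{KL}. The use of flag manifolds to pass to abelian
subgroups is Quillen's, in the form found in \cite{HKR, MNN}. We also follow
\cite{BHS} in using the Adams--Novikov vanishing curve to kill obstructions.
Our families resemble the equivariant periodicity operators discussed by Behrens
and Carlisle \cite{BC}, but we neither use nor construct self-maps.

\subsection{Future work}

We do not compute $e(V-W)$ exactly, and our constants are not explicit because
we use the thick subcategory theorem. For $C_2\times C_2$, the bounded function
$e-\ell$ should be accessible to an Adams spectral sequence computation.

For non-abelian $p$-groups, we show that the error is unbounded and sublinear,
but we do not determine its growth. The first case is $e(N\mathbb{H})$ for the
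quaternion group $Q_8$.

\subsection{Outline}

Section~\ref{sec:notn} fixes notation. Section~\ref{sec:background} collects
standard equivariant facts and proves the lower bound.
Section~\ref{sec:vanishing} is non-equivariant. It establishes vanishing lines
that are uniform over a large class of spectra. Section~\ref{sec:complex}
constructs the finite $G$-complex that makes these lines available.

The main argument is in Section~\ref{sec:families}, which produces the basic
families. Section~\ref{sec:abelian} assembles them to handle abelian $p$-groups.
Section~\ref{sec:general} treats arbitrary groups and completes the proofs of
Theorems~\ref{thm:degree} and~\ref{thm:euler}. Section~\ref{sec:reduced} gives
consequences and examples.

\section{Notation}\label{sec:notn}

All spectra and homotopy groups are localized at $p$, unless we say otherwise.
Equivariant spectra are genuine. We use the following notation.

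\begin{enumerate}
\item
Representations are real and finite-dimensional. A complex character is regarded
as a real representation of dimension $2$.
\item
$a_V\in\pi^G_{-V}$ is the Euler class of $V$, and $S/a_V$ is the cofiber of
$a_V\colon S^{-V}\to S^0$. We abbreviate $a_{\rr}$ to $a$. For $G=C_2$, the
element $a$ is called $\rho$ in \cite{GI}.
\item
For homogeneous elements of $\pi^G_\star$, we write $x\mid y$ if $y=zx$ for some
$z$.
\item
$\Gamma_H$ is the Weyl group $N_GH/H$. We regard the geometric fixed points
$\Phi^HY$ as a Borel $\Gamma_H$-spectrum, i.e., as a spectrum with an action of
$\Gamma_H$.
\item
$G'$ is the commutator subgroup, $O^p(G)$ is the kernel of $G\to G_p$, and
$\Ghat$ is the group of complex characters of $G$.
\item
Ordinary spectra are regarded as $G$-spectra by inflation.
\item
A spectrum or graded module is $n$-connective if it vanishes in degrees below
$n$. A spectrum is of finite type if it is bounded below and each homotopy group
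is finitely generated over $\Z_{(p)}$.
\item
$H^*$ is cohomology with coefficients in $\Fp$, and $H^*_\Gamma(Y)$ means
$H^*(Y_{h\Gamma})$.
\item
$\cA$ is the mod $p$ Steenrod algebra, $\cE$ is its exterior subalgebra on the
Milnor primitives $Q_0,Q_1,\ldots$, and $\cP$ is the quotient $\cA/\!/\cE$.
\item
$\cP(m)$ is the subalgebra of $\cP$ generated by $P^1,P^p,\ldots,P^{p^m}$. For
$p=2$, the symbol $P^i$ means $\mathrm{Sq}^{2i}$.
\item
An $\cA$-module is \emph{$j$-acyclic} if it is bounded below and its homology
with respect to $Q_i$ vanishes for $0\leq i<j$.
\item
$|v_j|$ is the number $2p^j-2$.
\end{enumerate}

\section{Background on $G$-equivariant stable homotopy theory}
\label{sec:background}

The facts that we use without proof in this section can be found in \cite{LMS}
and \cite{tomDieck}.

\subsection{Euler classes and geometric fixed points}

The spectrum $S/a_V$ is the dual of $S(V)_+$, and $\Phi^H(S/a_V)$ vanishes when
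$V^H=0$. An element is divisible by $a_V$ if and only if it maps to zero in the
homotopy of $S/a_V$. Every $G$-spectrum $Y$ satisfies
\begin{equation}\label{eq:invert}
\pi_0\Phi^GY\cong\colim_c\ \pi_0^G\bigl(Y\smsh S^{c\rr}\bigr),
\end{equation}
where the colimit is taken along multiplication by $a$.

An element of the Burnside ring $\pi_0^G$ is determined by its marks, i.e., by
its degrees on the fixed points of all subgroups. There is an element $\Theta_G$
whose mark is $|G|$ at $G$ and is zero at every proper subgroup.

\begin{lem}\label{lem:finite}
Let $V$ and $W$ have no trivial summands. Integrally, the image of $\Phi^G$ on
$\pi^G_{V-W}$ contains a power of $|G|$. In particular, $e(V-W)$ is finite.
Moreover, $e(\alpha+\beta)\leq e(\alpha)+e(\beta)$.
\end{lem}

\begin{proof}
The element $\Theta_G$ restricts to zero on every proper subgroup. The spectrum
$S/a_V$ is built from finitely many cells induced from proper subgroups, so
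$\Theta_G$ acts nilpotently on it. Thus $\Theta_G^k=ya_V$ for some $k$ and $y$,
and $ya_W$ has fixed-point degree $|G|^k$. The inequality holds because $\Phi^G$
is multiplicative.
\end{proof}

\subsection{The isotropy filtration}

The fixed-point spectrum $Y^G$ has a natural finite filtration with one layer
for each conjugacy class of subgroups. The layer for $H$ is
$(\Phi^HY)_{h\Gamma_H}$. We call it the \emph{$H$-layer} of $Y$.

\begin{lem}\label{lem:layers}
Let $m$ be the number of conjugacy classes of subgroups of $G$. Suppose that
each map in a sequence $Y_m\to Y_{m-1}\to\cdots\to Y_0$ induces zero on $\pi_0$
of every layer. Then the composite induces zero on $\pi_0^G$.
\end{lem}

\begin{proof}
An element of $\pi_0$ of the $i$th stage of the filtration of $Y_i^G$ maps to
zero in the $i$th layer of $Y_{i-1}$. Its image therefore lifts to the $(i-1)$st
stage of the filtration of $Y_{i-1}^G$. After $m$ steps, we reach the zeroth
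stage, which is zero.
\end{proof}

\subsection{The $K$-theory obstruction}

\begin{prop}\label{prop:lower}
If $V$ and $W$ have no trivial summands, then $e(V-W)\geq\ell(V-W)$.
\end{prop}

\begin{proof}
Let $G/K$ be a non-trivial cyclic $p$-group with generator $g$. Taking geometric
$K$-fixed points does not change the degree on $G$-fixed points, so we may
assume that $K$ is trivial.

Let $y\colon S^V\to S^W$ have fixed-point degree $d$. Its smash square is a map
$S^{V\otimes\C}\to S^{W\otimes\C}$ of fixed-point degree $d^2$. In equivariant
complex $K$-theory, this map pulls the Thom class back to $\theta$ times the
Thom class, for some $\theta$ in $R(G)_{(p)}$.

By \eqref{eq:invert}, the elements $y^2a_{V\otimes\C}$ and $d^2a_{W\otimes\C}$
agree after multiplication by an even power of $a$. The $K$-theory Euler class
of $\rr\otimes\C$ has non-zero character value at $g$. Evaluating characters at
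$g$ therefore gives
\[
\theta(g)\det(1-g\mid V)=d^2\det(1-g\mid W).
\]
Since $\theta(g)$ is integral at $p$, we obtain
$\nu_p(d)\geq \ell_K(V)-\ell_K(W)$.
\end{proof}

\section{Uniform vanishing lines}\label{sec:vanishing}

We rely on the following published results. Write $J$ for the fiber of the unit
$S^0\to\HF$, and write $J_{BP}$ for the fiber of the unit $S^0\to BP$.

\begin{thm}\label{thm:quoted}
\mbox{}
\begin{enumerate}
\item
\cite{AM} A $j$-acyclic module is free over the exterior algebra on
$Q_0,\ldots,Q_{j-1}$.
\item
\textup{(J.~H.~Smith; see \cite[Chapters 6 and 8, Appendix C]{Ravenel} and
\cite{PS})} For each $m$, there is a non-zero finite spectrum with cells in even
dimensions whose cohomology is free over $\cP(m)$.
\item
\cite{HS} A thick subcategory of finite spectra that contains a spectrum with
non-zero rational homology contains $S^0$.
\item
\textup{(Hopkins--Smith; see \cite{HPS}, \cite{Mathew}, and
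\cite[Appendix B]{BHS})} For each $\epsilon>0$, there is a constant $b$ with the
following property. If $d\geq0$, the spectrum $Z$ is $(-d)$-connective, and
$r\geq\epsilon d+b$, then $\pi_0(J_{BP}^{\smsh r}\smsh Z)\to\pi_0Z$ is zero.
\end{enumerate}
\end{thm}

Part (4) is not needed until Section~\ref{sec:general}.

The towers that arise later are not the standard Adams towers, and their stages
need not be bounded below. We first check that this causes no trouble.

\begin{defn}
An \emph{Adams resolution} of $Z$ is a tower
$\cdots\xrightarrow{\iota}Z_1\xrightarrow{\iota}Z_0=Z$ such that each composite
$Z_{r+1}\to Z_r\to\HF\smsh Z_r$ is null, and the cofiber of each $\iota$ admits
the structure of an $\HF$-module.
\end{defn}

The standard example is $Z_r=J^{\smsh r}\smsh Z$. In any Adams resolution, the
composite of $\iota$ with a map from $Z_r$ to an $\HF$-module is null.

\begin{lem}\label{lem:compare}
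Let $Z_\bullet$ and $Z'_\bullet$ be Adams resolutions of $Z$, and let
$\kappa\geq1$. If $\pi_0Z'_{r+\kappa}\to\pi_0Z'_r$ is zero, then so is
$\pi_0Z_{r+\kappa}\to\pi_0Z_r$.
\end{lem}

\begin{proof}
By induction, we can lift the identity of $Z$ to maps $f_r\colon Z_r\to Z'_r$
and $f'_r\colon Z'_r\to Z_r$ that commute with $\iota$. Let
$\delta_r=f'_rf_r-1$, so $\delta_0=0$.

Suppose that $\delta_r\iota=0$. Then $\iota\delta_{r+1}=0$, so $\delta_{r+1}$
factors through the fiber of $\iota$. This fiber is an $\HF$-module, so
$\delta_{r+1}\iota=0$. Thus $\delta_r\iota=0$ for all $r$. It follows that
$\iota^\kappa=f'_rf_r\iota^\kappa=f'_r\iota^\kappa f_{r+\kappa}$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $j\geq1$. Let $M$ be a $j$-acyclic and $(-d)$-connective $\cA$-module, and
let $M'$ be a $0$-connective $\cP$-module that is free over $\cP(j-1)$. Then
$\Ext^{s,t}_{\cA}(M\otimes M',\Fp)$ vanishes for $t<s(2p^j-1)-d$.
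\end{lem}

\begin{proof}
Since $\cE$ acts trivially on $M'$, the Cartan--Eilenberg spectral sequence takes
the form
\[
\Ext^{i}_{\cP}\bigl(\Tor_q^{\cE}(\Fp,M)\otimes M',\Fp\bigr)
\Longrightarrow\Ext^{i+q}_{\cA}(M\otimes M',\Fp).
\]
By Theorem~\ref{thm:quoted}(1), we can compute $\Tor^\cE_q(\Fp,M)$ over the
exterior algebra on $Q_j,Q_{j+1},\ldots$. It is therefore
$(q(2p^j-1)-d)$-connective. Its tensor product with $M'$ is free over
$\cP(j-1)$.

Now let $B$ be any $n$-connective $\cP$-module that is free over $\cP(j-1)$. The
surjection $\cP\otimes_{\cP(j-1)}B\to B$ has a free source. Its kernel is again
free over $\cP(j-1)$, and it is $(n+2(p-1)p^j)$-connective. Iterating, we see
that $\Ext^{i,t}_\cP(B,\Fp)$ vanishes for $t<n+2i(p-1)p^j$. The result follows
because $2(p-1)p^j\geq2p^j-1$.
\end{proof}

\begin{prop}\label{prop:vanishing}
For each $j\geq1$, there are constants $b\geq0$ and $\kappa\geq1$ with the
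following property. Let $Z$ be a $(-d)$-connective spectrum of finite type with
$j$-acyclic cohomology, and let $Z_\bullet$ be an Adams resolution of $Z$. Then
$\pi_0Z_{r+\kappa}\to\pi_0Z_r$ is zero whenever $r\geq d/|v_j|+b$.
\end{prop}

\begin{proof}
Call a finite spectrum $X$ \emph{good} if there are constants $b$ and $\kappa$
such that
\[
\pi_0\bigl(J^{\smsh(r+\kappa)}\smsh Z\smsh X\bigr)\longrightarrow
\pi_0\bigl(J^{\smsh r}\smsh Z\smsh X\bigr)
\]
is zero for all integers $d$, all $Z$ as in the statement, and all $r\geq0$ with
$r\geq d/|v_j|+b$. By Lemma~\ref{lem:compare}, it suffices to show that $S^0$ is
good.

Good spectra are closed under retracts. They are closed under suspension and
desuspension because the class of spectra $Z$ is. They are closed under
extensions by the argument of Lemma~\ref{lem:layers}, where we add the two
values of $\kappa$. So they form a thick subcategory.

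By Theorem~\ref{thm:quoted}(2), there is a non-zero $0$-connective finite
spectrum $X$ with even cells whose cohomology is free over $\cP(j-1)$.
Lemma~\ref{lem:ext} shows that the Adams $E_2$-page of $Z\smsh X$ vanishes in
stem $0$ and filtrations $s>d/|v_j|$.

In positive filtration $s$, the $E_2$-page of $J^{\smsh r}\smsh Z\smsh X$ agrees
with that of $Z\smsh X$ in filtration $r+s$. So for $r\geq d/|v_j|$, every
element of $\pi_0(J^{\smsh r}\smsh Z\smsh X)$ of positive Adams filtration has
infinite filtration. Such an element is zero because the spectrum is of finite
type. Thus $X$ is good, with $b=0$ and $\kappa=1$. Since $X$ has non-zero
rational homology, Theorem~\ref{thm:quoted}(3) finishes the proof.
\end{proof}

\section{A finite $G$-complex with acyclic layers}\label{sec:complex}

In this section and the next two, $G$ is an abelian $p$-group. The
\emph{rank} of such a group is its minimal number of generators.

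The layers of $S/a_V$ do not usually have $j$-acyclic cohomology. We will repair
this by smashing with a finite complex, at the cost of a fixed power of $a$. We
need one more result of Smith.

\begin{thm}[{\cite[Appendix C.2]{Ravenel}}]\label{thm:smith}
Let $M$ be a finite-dimensional graded $\Fp$-vector space whose even part is
non-zero. There is an integer $k\geq1$ and an idempotent
$\varepsilon\in\Z_{(p)}[\Sigma_k]$ with the following properties.
\begin{enumerate}
\item The vector space $\varepsilon M^{\otimes k}$ is non-zero.
\item If an exterior algebra on one primitive generator of odd degree acts
non-trivially on $M$, then $\varepsilon M^{\otimes k}$ is free over it.
\end{enumerate}
\end{thm}

Here $\Sigma_k$ acts with the usual signs. Note that property (1) depends only
on the dimensions of the even and odd parts of $M$.

\begin{lem}\label{lem:lens}
Let $\Gamma$ be an abelian $p$-group of rank $j\geq1$. There is a compact
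$\Gamma$-spectrum $F_\Gamma$ such that:
\begin{enumerate}
\item $\Phi^\Gamma F_\Gamma$ is a non-zero finite wedge of spheres.
\item $H^*_\Gamma(F_\Gamma\smsh Y)$ is $j$-acyclic for every bounded below Borel
$\Gamma$-spectrum $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the sum of the $p^j$ complex characters $\psi$ of $\Gamma$ with
$\psi^p=1$. Let $\Lambda$ be the lens space $S(U)/\mu_p$, which has dimension
$2p^j-1$. We record three properties of $\Lambda$.

First, $Q_i$ acts non-trivially on $H^*\Lambda$ for $i<j$, since it takes the
generator in degree $1$ to the generator in degree $2p^i$.

Second, $H^*_\Gamma\Lambda\to H^*\Lambda$ is surjective. Indeed, the cover
$S(U)\to\Lambda$ is equivariant, so its classifying map extends over
$\Lambda_{h\Gamma}$, and $H^*B\mu_p\to H^*\Lambda$ is surjective.

Third, a point of $\Lambda$ is fixed exactly when it is represented by a common
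eigenvector of $\Gamma$. So $\Lambda^\Gamma$ is a disjoint union of $p^j$
circles. The even and odd parts of $H^*\Lambda$ and of $H^*\Lambda^\Gamma$ all
have dimension $p^j$.

Apply Theorem~\ref{thm:smith} to $M=H^*\Lambda$. Let $F_\Gamma$ be the summand
of $(\Sigma^\infty_+\Lambda)^{\smsh k}$ whose underlying cohomology is
$\varepsilon M^{\otimes k}$. By the third property, $\Phi^\Gamma F_\Gamma$ is a
non-zero retract of a finite wedge of spheres. Its integral homology is free
over $\Z_{(p)}$ and its Hurewicz map is surjective, so it is itself a wedge of
spheres. This proves (1).

By the first property, $H^*F_\Gamma$ is $j$-acyclic. The second property passes
to smash powers and retracts, so $H^*_\Gamma F_\Gamma\to H^*F_\Gamma$ is
surjective. The Leray--Hirsch theorem then shows that $H^*_\Gamma F_\Gamma$ is
finite and free over $H^*B\Gamma$, with
$H^*_\Gamma F_\Gamma\otimes_{H^*B\Gamma}\Fp\cong H^*F_\Gamma$. Consequently, the
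K\"unneth map
\[
H^*_\Gamma F_\Gamma\otimes_{H^*B\Gamma}H^*_\Gamma Y\longrightarrow
H^*_\Gamma(F_\Gamma\smsh Y)
\]
is an isomorphism of $\cA$-modules, because both sides are cohomology theories
in $Y$ and they agree for $Y=\Gamma_+$.

Filter $H^*_\Gamma Y$ by degree. This gives a filtration of
$H^*_\Gamma(F_\Gamma\smsh Y)$ by $\cA$-submodules that is finite in each degree.
Its quotients are the modules $H^*F_\Gamma\otimes H^n_\Gamma Y$, with trivial
action on the second factor. These are $j$-acyclic, which proves (2).
\end{proof}

\begin{prop}\label{prop:complex}
There is a compact $G$-spectrum $F$ and an integer $c_0$ such that:
\begin{enumerate}
\item The map $a^{c_0}$ factors as $S^0\xrightarrow{i}F\to S^{c_0\rr}$.
\item For every proper subgroup $H$ and every compact $G$-spectrum $Y$, the
$H$-layer of $F\smsh Y$ is of finite type, and its cohomology is $j$-acyclic,
where $j$ is the rank of $G/H$.
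\end{enumerate}
\end{prop}

\begin{proof}
For each proper subgroup $H$, inflate $F_{G/H}$ to $G$. Let $F'$ be the smash
product of these spectra. Then $\Phi^GF'$ is a non-zero wedge of spheres. After
a suspension, we may assume that $S^0$ is a retract of it.

Apply \eqref{eq:invert} to $F'$ and to its dual. We obtain maps
$S^{-c\rr}\to F'\to S^{c'\rr}$ whose composite has fixed-point degree $1$. By
\eqref{eq:invert} again, we may increase $c'$ so that the composite is a power of
$a$. Then $F=F'\smsh S^{c\rr}$ satisfies (1).

The Borel $G/H$-spectrum $\Phi^H(F\smsh Y)$ has finite underlying spectrum, and
it has $F_{G/H}$ as a smash factor. So (2) follows from Lemma~\ref{lem:lens}.
\end{proof}

\section{The basic families}\label{sec:families}

For $\chi$ in $\Ghat$, let $T_\chi$ be the sum of all non-trivial characters
$\psi$ such that $\psi^p=\chi$. Define
\[
g_\chi=\begin{cases}a_\chi&\text{if }\chi\neq1,\\ p&\text{if }\chi=1.\end{cases}
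\]

\begin{thm}\label{thm:families}
There is a constant $c$ such that $a_{T_\chi}^N$ divides $g_\chi^N\cdot a^c$ for
all $\chi$ in $\Ghat$ and all $N\geq0$.
\end{thm}

\begin{rmk}
The following observation motivates the theorem but is not used in its proof.
Consider a formal group with a Drinfeld level structure by $\Ghat$. Its
$p$-series is divisible by the product of the translates of the coordinate by
the $p$-torsion of $\Ghat$. This is the relation $a_{T_\chi}\mid g_\chi$. The
theorem says that all powers of the relation hold in the sphere, up to a single
fixed denominator.
\end{rmk}

\begin{proof}
There are finitely many characters, so we may fix $\chi$. Write $T=T_\chi$, and
write $g\colon L\to S^0$ for $g_\chi$. Thus $L$ is $S^{-\chi}$ if $\chi\neq1$,
and $L$ is $S^0$ if $\chi=1$. There is nothing to prove if $T=0$. Otherwise, let
$\cF$ be the set of subgroups $H$ with $T^H\neq0$. These are proper subgroups.

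\smallskip
\emph{Step 1: A tower through which the powers of $g$ lift.}
The functor $\Phi^H$ from $G$-spectra to Borel $G/H$-spectra is symmetric
monoidal and preserves colimits. Let $\Psi_H$ be its right adjoint, and define
\[
R=\prod_{H\in\cF}\Psi_H(\HF).
\]
The identity map $\Phi^H\HF\to\HF$ is adjoint to a ring map
$\HF\to\Psi_H(\HF)$, so $R$ is an $\HF$-algebra. For $H$ in $\cF$, the counit
gives a ring map $\Phi^HR\to\HF$ of Borel $G/H$-spectra. Let $I$ be the fiber of
the unit $S^0\to R$.

We claim that $g$ lifts to $I$. By adjunction, we must show that $\Phi^Hg$
vanishes in the mod $p$ Borel cohomology of $G/H$ for each $H$ in $\cF$. This is
clear if $g=p$. If $\chi\neq1$, then $\chi=\psi^p$ for some character $\psi$ of
$G/H$, because $T^H\neq0$. The class in question is then the Euler class
$c_1(\chi)=p\,c_1(\psi)$, which is zero. It follows that $g^s$ lifts to
$I^{\smsh s}$ for all $s$.

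Now let $Y$ be a $G$-spectrum, and let $H$ be in $\cF$. The $H$-layers of the
spectra $I^{\smsh r}\smsh Y$ form an Adams resolution of the $H$-layer of $Y$.
Indeed, the composite $\Phi^HI\to S^0\to\HF$ is null as a map of Borel spectra,
since the unit factors through $\Phi^HR$. The cofibers in the tower are the
$H$-layers of the spectra $R\smsh I^{\smsh r}\smsh Y$, and these are
$\HF$-modules.

\smallskip
\emph{Step 2: The layers of the obstruction.}
Let $F$ be as in Proposition~\ref{prop:complex}. For $s\geq N$, consider
\[
Y=F\smsh S/a_T^N\smsh L^{-s}.
\]
The map $g^s\smsh i\colon L^{s}\to F$, followed by $F\to F\smsh S/a_T^N$, is an
element $x$ of $\pi_0^GY$. By Step 1, it lifts to
$\pi_0^G(I^{\smsh s}\smsh Y)$.

If $H$ is not in $\cF$, then $\Phi^H(S/a^N_T)=0$, so the $H$-layer of every
$I^{\smsh r}\smsh Y$ vanishes. Suppose that $H$ is in $\cF$, and let $j\geq1$ be
the rank of $G/H$. The $p$th roots of $\chi$ that are trivial on $H$ form a coset
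of a subgroup of order $p^j$. There are two cases.
\begin{itemize}
\item If $\chi=1$, then $T^H$ has real dimension $2(p^j-1)$, and $\Phi^HL$ is
$S^0$.
\item If $\chi\neq1$, then $T^H$ has real dimension $2p^j$, and $\Phi^HL$ is a
sphere of dimension $-2$.
\end{itemize}
Since $s\geq N$, the spectrum $\Phi^H(S/a_T^N\smsh L^{-s})$ is
$(-N|v_j|)$-connective in both cases. Choose $d_0\geq0$ such that all geometric
fixed points of $F$ are $(-d_0)$-connective. Then the $H$-layer of $Y$ is
$(-N|v_j|-d_0)$-connective. By Proposition~\ref{prop:complex}, it is of finite
type and has $j$-acyclic cohomology.

We can therefore apply Proposition~\ref{prop:vanishing} to the Adams resolution
from Step 1. Only finitely many values of $j$ occur. So there are integers $b$
and $\kappa$, independent of $N$ and $s$, such that
\[
I^{\smsh(r+\kappa)}\smsh Y\longrightarrow I^{\smsh r}\smsh Y
\]
induces zero on $\pi_0$ of every layer whenever $r\geq N+b$.

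\smallskip
\emph{Step 3: Conclusion.}
Let $m$ be the number of subgroups of $G$, let $b'=b+m\kappa$, and take
$s=N+b'$. By Lemma~\ref{lem:layers}, the map
$\pi_0^G(I^{\smsh s}\smsh Y)\to\pi_0^GY$ is zero. Thus $x=0$. Composing with
$F\to S^{c_0\rr}$ shows that
\[
a_T^N\mid g^{N+b'}a^{c_0}\qquad\text{for all }N\geq0.
\]
Finally, $T$ is a summand of $\rr\otimes\C$, so $a_T$ divides $a^2$. For
$N\geq b'$, we get
$a_T^N=a_T^{N-b'}a_T^{b'}\mid g^Na^{c_0+2b'}$. For $N<b'$, we have
$a_T^N\mid a^{2b'}$.
\end{proof}

\section{Abelian $p$-groups}\label{sec:abelian}

We now show that the basic families generate everything that $K$-theory permits.

\begin{lem}\label{lem:galois}
If two non-trivial characters $\psi$ and $\psi'$ generate the same subgroup of
$\Ghat$, then $a_\psi$ and $a_{\psi'}$ divide each other.
\end{lem}

\begin{proof}
For $k\geq1$, the map $z\mapsto z^k$ is an equivariant map
$S^\psi\to S^{\psi^k}$ that fixes $0$ and $\infty$. So $a_\psi$ divides
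$a_{\psi^k}$.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $G$ be an abelian $p$-group. There is a constant $c$ such that
$a_V\mid p^na_Wa^c$ whenever $V$ and $W$ have no trivial summands and
$n\geq\ell(V-W)$.
\end{prop}

\begin{proof}
We first reduce to the case that $V$ and $W$ are complex. This is automatic if
$p$ is odd. If $p=2$, add zero or one copies of each sign representation to $V$,
and add one or two copies to $W$, so that all of their multiplicities become
even. This does not increase $\ell(V-W)$, and it costs at most a factor of
$a^2$.

The subgroups $K$ with cyclic quotient correspond to the cyclic subgroups $C$ of
$\Ghat$, and we write $\ell_C$ in place of $\ell_K$. For a complex
representation $U$ without trivial summands, let $m_C(U)$ be the number of
summands of $U$ that generate $C$. Let $C^p$ be the subgroup of $p$th powers in
$C$. For $C\neq1$, formula \eqref{eq:ell} gives
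\begin{equation}\label{eq:recursion}
\ell_C(U)=\ell_{C^p}(U)+\frac{m_C(U)}{\varphi(|C|)} .
\end{equation}
Define
\[
n_C=\varphi(|C|)\bigl(n-\ell_C(V)+\ell_C(W)\bigr).
\]
These numbers are non-negative by hypothesis, and $n_1=n$. For $C\neq1$, let
$q_C=\varphi(|C|)/\varphi(|C^p|)$. This is $p-1$ if $C$ has order $p$, and it is
$p$ otherwise. Equation \eqref{eq:recursion} becomes
\begin{equation}\label{eq:count}
m_C(W)+q_C\,n_{C^p}=m_C(V)+n_C .
\end{equation}
In particular, every $n_C$ is an integer.

Choose a generator $\chi_D$ of each cyclic subgroup $D$. Every summand of
$T_{\chi_D}$ generates a non-trivial subgroup $C$ with $C^p=D$. Each such $C$ is
generated by exactly $q_C$ of the summands.

Let $c_1$ be the constant from Theorem~\ref{thm:families}. Start with
$U=W\oplus nT_1$, so that $a_U\mid p^na_Wa^{c_1}$. Run through the non-trivial
cyclic subgroups $C$ in order of increasing size. At the step for $C$, remove
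from $U$ a collection of $n_C$ summands that generate $C$, and insert
$n_CT_{\chi_C}$ in their place.

This is always possible. Summands that generate $C$ are inserted only at the
step for $C^p$, where the start counts as the step for the trivial subgroup. So
by \eqref{eq:count}, there are $m_C(V)+n_C$ of them when we reach $C$. By
Lemma~\ref{lem:galois} and Theorem~\ref{thm:families}, the new representation
$U'$ satisfies $a_{U'}\mid a_Ua^{c_1}$.

At the end, $m_C(U)=m_C(V)$ for every $C$. Then $a_V\mid a_U$ by
Lemma~\ref{lem:galois}. We have used one factor of $a^{c_1}$ for each cyclic
subgroup of $\Ghat$.
\end{proof}

\section{Arbitrary finite groups}\label{sec:general}

From now on, $G$ is any finite group. It remains to handle the irreducible
representations that are not inflated from an abelian $p$-group.

\subsection{Representations on which $O^p(G)$ acts non-trivially}

\begin{prop}\label{prop:dress}
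There is a constant $c$ such that $a_V\mid a^c$ for every $V$ with
$V^{O^p(G)}=0$.
\end{prop}

\begin{proof}
The $p$-local Burnside ring contains an idempotent $\omega$ whose mark at $H$ is
$1$ if $O^p(H)=O^p(G)$ and is $0$ otherwise \cite{Dress}. If the mark at $H$ is
$1$, then $H$ contains $O^p(G)$, so $V^H=0$. Therefore the summand
$\omega\cdot S/a_V$ has trivial geometric fixed points at every subgroup, and
it vanishes. Thus $a_V\mid\omega$.

Since $\Phi^G(1-\omega)=0$, equation \eqref{eq:invert} gives an integer $c$ with
$a^c=\omega a^c$. This $c$ does not depend on $V$.
\end{proof}

\subsection{Representations on which $G'$ acts non-trivially}

\begin{lem}\label{lem:flag}
There is an integer $c_2$ with the following property. If $Y$ is a $G$-spectrum
such that $\Phi^HY=0$ for all $H$ containing $G'$, then multiplication by
$a^{c_2}$ annihilates $\pi_0^G(BP\smsh Y)$.
\end{lem}

\begin{proof}
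Let $H$ be a subgroup that does not contain $G'$. Write $\Gamma=\Gamma_H$, and
let $U$ be the $\Gamma$-representation $\rr^H$. If $K/H$ is an abelian subgroup
of $\Gamma$, then $K\neq G$. Hence $U^{K/H}=\rr^K$ is non-zero.

Let $X$ be the manifold of complete flags in a faithful unitary representation
of $\Gamma$. Its isotropy groups are abelian. Choose an even integer
$k>\dim X$. For each isotropy group, the fixed set in $S(kU)$ is a sphere of
dimension at least $\dim X$. So there is an equivariant map $X\to S(kU)$, and
the Euler class of the complex representation $kU$ vanishes in
$BP^*(X_{h\Gamma})$.

The map $BP^*(B\Gamma)\to BP^*(X_{h\Gamma})$ is injective by the projective
bundle theorem. Therefore $S^0\to BP\smsh S^{kU}$ is null as a map of Borel
$\Gamma$-spectra. Using the multiplication of $BP$, we see that $a^k$ induces
zero on the $H$-layer of $BP\smsh Y$, for every $Y$.

Choose one $k$ that works for all such $H$. The remaining layers vanish for $Y$
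as in the statement, and also for its smash products with representation
spheres. Now apply Lemma~\ref{lem:layers}.
\end{proof}

\begin{prop}\label{prop:nonabelian}
Let $U$ be a representation with $U^{G'}=0$. There is a function $c(N)=o(N)$
such that $a_U^N\mid a^{c(N)}$.
\end{prop}

\begin{proof}
Write $Y_r=S/a_U^N\smsh S^{c_2r\rr}$. We claim that the image of $a^{c_2r}$ in
$\pi_0^GY_r$ lifts to an element $x_r$ of
$\pi_0^G(J_{BP}^{\smsh r}\smsh Y_r)$. This is clear for $r=0$. Given $x_r$,
Lemma~\ref{lem:flag} shows that $a^{c_2}x_r$ maps to zero in
$\pi_0^G(BP\smsh J_{BP}^{\smsh r}\smsh Y_{r+1})$. So it lifts to an element
$x_{r+1}$.

All layers of $Y_r$ are $(-N\dim U)$-connective, so the same is true of
$Z=Y_r^G$. Since $J_{BP}$ is inflated, the fixed points of
$J_{BP}^{\smsh r}\smsh Y_r$ are $J_{BP}^{\smsh r}\smsh Z$.

Fix $\epsilon>0$. By Theorem~\ref{thm:quoted}(4), the image of $a^{c_2r}$ in
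$\pi_0Z$ is zero once $r\geq\epsilon N\dim U+b$, where $b$ depends only on
$\epsilon$. For such $r$, we have $a_U^N\mid a^{c_2r}$. Since $\epsilon$ is
arbitrary, the least exponent $c(N)$ that works is $o(N)$.
\end{proof}

The next result shows that $c(N)$ cannot be constant for $p$-groups.

\begin{prop}\label{prop:unbounded}
Let $G$ be a $p$-group, and let $U$ be a non-zero representation without trivial
summands. Then $e(NU)$ tends to infinity with $N$.
\end{prop}

\begin{proof}
We work integrally. By Lemma~\ref{lem:finite}, the image of $\Phi^G$ on
$\pi^G_{NU}$ is generated by $p^{e(NU)}$. Multiplication by $a_U$ shows that
$e(NU)$ is non-decreasing in $N$.

Suppose that it is bounded by $n$. For each $N$, choose $y_N$ in $\pi^G_{NU}$ of
fixed-point degree $p^n$. Comparing marks gives
$p^n\Theta_G=\Theta_G\,y_N\,a_U^N$. The class $a_U^N$ vanishes on every free
$G$-complex of dimension less than $N\dim U$. So $p^n\Theta_G$ maps to zero in
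the stable cohomotopy of every finite skeleton of $BG$.

However, the Burnside ring of a $p$-group injects into the inverse limit of
these cohomotopy groups, by the Segal conjecture \cite{Carlsson}. This is a
contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $K_0=G'\cdot O^p(G)$, so $G/K_0$ is the largest abelian $p$-group quotient of
$G$. Decompose $V$ as $V_0\oplus V_1\oplus V_2$, where $V_0=V^{K_0}$ and
$V_0\oplus V_1=V^{O^p(G)}$. Let $W_0=W^{K_0}$.

Every subgroup $K$ in the definition of $\ell$ contains $K_0$, so $\ell(V-W)$
equals the corresponding number $\ell(V_0-W_0)$ for $G/K_0$. The reduced regular
representation of $G/K_0$ is a summand of $\rr$. Inflating
Proposition~\ref{prop:abelian} therefore shows that $a_{V_0}$ divides
$p^na_Wa^c$ for a constant $c$.

Proposition~\ref{prop:dress} shows that $a_{V_2}$ divides a fixed power of $a$.

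Finally, $V_1^{G'}=0$. Let $U$ be the sum of all irreducible representations
that have no non-zero $G'$-fixed vectors. Then $V_1$ is a summand of $NU$ for
$N=\dim V$. By Proposition~\ref{prop:nonabelian}, the class $a_{V_1}$ divides a
power of $a$ whose exponent is $o(\dim V)$. If $G_p$ is abelian, then $V_1=0$
and this factor is not needed. Now multiply the three divisibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Part (1) is Proposition~\ref{prop:lower}.

Let $n=\lceil\ell(V-W)\rceil$, and let $c=c(\dim V)$ be as in
Theorem~\ref{thm:euler}. The quotient of $p^na_Wa^c$ by $a_V$ is an element of
$\pi^G_{V-W-c\rr}$ of fixed-point degree $p^n$. By Lemma~\ref{lem:finite},
\[
e(V-W)\leq n+c\cdot e(\rr).
\]
This proves (2). It also shows that the error is bounded when $G_p$ is abelian.

If $G_p$ is not abelian, let $U$ be an irreducible representation of $G_p$ on
which the commutator subgroup acts non-trivially. Then $\ell(NU)=0$ for all $N$.
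Taking geometric $O^p(G)$-fixed points shows that $e(NU)$ is at least as large
for $G$ as it is for $G_p$. So it is unbounded by
Proposition~\ref{prop:unbounded}.
\end{proof}

\section{The stable stems modulo nilpotents}\label{sec:reduced}

So far we have only considered the degree on $G$-fixed points. The other degrees
follow formally.

For $\alpha$ in $RO(G)$, let $\mathcal{S}(\alpha)$ be the set of conjugacy
classes of subgroups $H$ such that $\alpha^H$ has virtual dimension zero and
$N_GH$ preserves its orientation. Taking fixed-point degrees gives a map
\[
\deg\colon\pi^G_\alpha\longrightarrow
\bigoplus_{H\in\mathcal{S}(\alpha)}\Z_{(p)}
\]
whose kernel is the torsion subgroup \cite{GQ}. For $H$ in
$\mathcal{S}(\alpha)$, the restriction of $\alpha$ to $H$ is a difference of
representations without trivial summands. Write $e_H(\alpha)$ and
$\ell_H(\alpha)$ for the values of $e$ and $\ell$ on this restriction, computed
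for the group $H$. In this section only, the subscript on $\ell$ has this
meaning.

\begin{thm}\label{thm:reduced}
The image of $\deg$ satisfies
\[
\bigoplus_H|G|\,p^{e_H(\alpha)}\Z_{(p)}\ \subseteq\ \deg(\pi^G_\alpha)\
\subseteq\ \bigoplus_Hp^{e_H(\alpha)}\Z_{(p)}.
\]
If $G$ is abelian, then $\deg(\pi^G_\alpha)$ is a subgroup of
$\bigoplus_Hp^{\lceil\ell_H(\alpha)\rceil}\Z_{(p)}$ whose index is bounded
independently of $\alpha$.
\end{thm}

\begin{proof}
The second inclusion follows by restricting to each $H$.

For the first, choose $y$ in $\pi^H_\alpha$ whose degree on $H$-fixed points is
$p^{e_H(\alpha)}$. The element $\Theta_Hy$ has zero geometric fixed points at all
proper subgroups of $H$. Consider its transfer to $G$. By the double coset
formula and the orientation condition, the transfer has degree
$|N_GH|\,p^{e_H(\alpha)}$ at $H$. It has degree zero at every subgroup that is
not conjugate to $H$. Since $|N_GH|$ divides $|G|$, the first inclusion follows.

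The last statement now follows from Theorem~\ref{thm:degree}, applied to each
subgroup of $G$.
\end{proof}

\begin{eg}
Let $G$ be $(C_2)^n$, and let $\alpha=\sum n_\sigma\sigma$ be an integer
combination of the sign representations. Then
\[
e(\alpha)=\tfrac12\max\bigl(0,\max_\sigma n_\sigma\bigr)+O(1).
\]
For $n=1$, $2$, or $3$, the group $G$ acts on the complex numbers, quaternions,
or octonions by automorphisms that change the signs of the standard basis
elements. The corresponding Hopf map lies in $\pi^G_{\rr}$ and has fixed-point
degree $\pm2$. Modulo torsion, $\pi^G_{N\rr}$ is detected by $\Phi^G$ for
$N\neq0$.

It follows that, modulo torsion, the $N$th power of the Hopf map is divisible by
$a^{N-c}$ for a constant $c$ and all $N\geq c$, but it is not divisible by
$a^{N+1}$. So the pattern that Bredon and Landweber found for $\eta$ recurs for
$\nu$ and for $\sigma$.
\end{eg}

\begin{eg}
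Let $G$ be $C_{p^n}$ with $p^n\neq2$, and let $V$ be a sum of $k>0$ faithful
complex characters. Then $\ell(V)=k/\varphi(p^n)$. The exact value of $e(V)$ is
$1+\lfloor\ell(V)\rfloor$ by \cite{BHZ}. In particular, the bounded error in
Theorem~\ref{thm:degree} cannot be removed.
\end{eg}

\begin{eg}
Let $G$ be $C_{p^2}\times(C_p)^{n-1}$, and let $\chi$ be a non-trivial character
that is a $p$th power. Then $T_\chi$ is a sum of $p^n$ characters.
Theorem~\ref{thm:families} says that the stable Euler class of
$N\chi\oplus c\rr$ vanishes on the sphere $S(NT_\chi)$, whose dimension is
larger by a factor of about $p^n$. For $n=1$, this is the ratio found by Stolz
\cite{Stolz} and Meyer \cite{Meyer}.
\end{eg}

For a fixed abelian $p$-group, such ratios are bounded. This property
characterizes the abelian $p$-groups.

\begin{cor}
Let $G$ be a $p$-group. The following are equivalent.
\begin{enumerate}
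\item There is a constant $B$ such that $\dim V\leq B\dim W$ whenever $V$ and $W$
have no trivial summands and $a_V\mid a_W$.
\item The group $G$ is abelian.
\end{enumerate}
\end{cor}

\begin{proof}
Let $G$ be abelian, and suppose that $a_V\mid a_W$. Then $\ell(V-W)=0$ by
Proposition~\ref{prop:lower}. If $G/K$ is cyclic, formula \eqref{eq:ell} then
gives $\dim V^K\leq|G|\dim W^K$. Every irreducible summand of $V$ lies in $V^K$
for some such $K$, so (1) holds.

If $G$ is not abelian, it has a non-zero representation $U$ with $U^{G'}=0$.
Proposition~\ref{prop:nonabelian} contradicts (1) for $V=NU$ and $W=c(N)\rr$.
\end{proof}

\begin{thebibliography}{MNN19}

\bibitem[AM71]{AM}
J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra},
Topology \textbf{10} (1971), 271--282.

\bibitem[AT69]{AT}
M.~F. Atiyah and D.~O. Tall, \emph{Group representations, $\lambda$-rings and
the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

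\bibitem[BHZ24]{BHZ}
W.~Balderrama, Y.~Hou, and S.~Zhang, \emph{$C_{p^n}$-equivariant Mahowald
invariants}, arXiv:2411.00421.

\bibitem[Ba92]{Bartsch}
T.~Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology
\textbf{31} (1992), 533--543.

\bibitem[BC25]{BC}
M.~Behrens and J.~Carlisle, \emph{Periodic phenomena in equivariant stable
homotopy theory}, Quart. J. Math. \textbf{76} (2025), 1033--1104.

\bibitem[BXZ24]{BXZ}
E.~Belmont, Z.~Xu, and S.~Zhang, \emph{The reduced ring of the $RO(C_2)$-graded
$C_2$-equivariant stable stems}, Proc. Amer. Math. Soc. Ser. B \textbf{11}
(2024).

\bibitem[Br67]{Bredon}
G.~E. Bredon, \emph{Equivariant stable stems}, Bull. Amer. Math. Soc.
\textbf{73} (1967), 269--273.

\bibitem[BHS23]{BHS}
R.~Burklund, J.~Hahn, and A.~Senger, \emph{On the boundaries of highly
connected, almost closed manifolds}, Acta Math. \textbf{231} (2023), 205--344.

\bibitem[Ca84]{Carlsson}
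G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring
conjecture}, Ann. of Math. (2) \textbf{120} (1984), 189--224.

\bibitem[tD87]{tomDieck}
T.~tom Dieck, \emph{Transformation groups}, de Gruyter Stud. Math. 8, de
Gruyter, 1987.

\bibitem[Dr69]{Dress}
A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110}
(1969), 213--217.

\bibitem[GQ23]{GQ}
J.~P.~C. Greenlees and J.~D. Quigley, \emph{Ranks of $RO(G)$-graded stable
homotopy groups of spheres for finite groups $G$}, Proc. Amer. Math. Soc. Ser. B
\textbf{10} (2023).

\bibitem[GI20]{GI20}
B.~J. Guillou and D.~C. Isaksen, \emph{The Bredon--Landweber region in
$C_2$-equivariant stable homotopy groups}, Doc. Math. \textbf{25} (2020),
1865--1880.

\bibitem[GI24]{GI}
B.~J. Guillou and D.~C. Isaksen, \emph{$C_2$-equivariant stable stems},
arXiv:2404.14627.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group characters
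and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13}
(2000), 553--594.

\bibitem[HPS99]{HPS}
M.~J. Hopkins, J.~H. Palmieri, and J.~H. Smith, \emph{Vanishing lines in
generalized Adams spectral sequences are generic}, Geom. Topol. \textbf{3}
(1999), 155--165.

\bibitem[HS98]{HS}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II},
Ann. of Math. (2) \textbf{148} (1998), 1--49.

\bibitem[Ir82]{Iriye82}
K.~Iriye, \emph{The nilpotency of elements of the equivariant stable homotopy
groups of spheres}, J. Math. Kyoto Univ. \textbf{22} (1982).

\bibitem[Ir89]{Iriye89}
K.~Iriye, \emph{On images of the fixed-point homomorphism in the
$\mathbb{Z}/p$-equivariant stable homotopy groups}, J. Math. Kyoto Univ.
\textbf{29} (1989).

\bibitem[KL24]{KL}
N.~J. Kuhn and C.~J.~R. Lloyd, \emph{Chromatic fixed point theory and the Balmer
spectrum for extraspecial $2$-groups}, Amer. J. Math. \textbf{146} (2024).

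\bibitem[La69]{Landweber}
P.~S. Landweber, \emph{On equivariant maps between spheres with involutions},
Ann. of Math. (2) \textbf{89} (1969), 125--137.

\bibitem[LMS86]{LMS}
L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy
theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Ma18]{Mathew}
A.~Mathew, \emph{Examples of descent up to nilpotence}, Geometric and
topological aspects of the representation theory of finite groups, Springer
Proc. Math. Stat. 242, Springer, 2018.

\bibitem[MNN19]{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Derived induction and restriction
theory}, Geom. Topol. \textbf{23} (2019), 541--636.

\bibitem[Me98]{Meyer}
D.~M. Meyer, \emph{$\mathbb{Z}/p$-equivariant maps between lens spaces and
spheres}, Math. Ann. \textbf{312} (1998), 197--214.

\bibitem[PS94]{PS}
J.~H. Palmieri and H.~Sadofsky, \emph{Self-maps of spectra, a theorem of
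J.~Smith, and Margolis' killing construction}, Math. Z. \textbf{215} (1994),
477--490.

\bibitem[Ra92]{Ravenel}
D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann.
of Math. Stud. 128, Princeton Univ. Press, 1992.

\bibitem[St89]{Stolz}
S.~Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv.
\textbf{64} (1989), 661--674.

\end{thebibliography}

\end{document}
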